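\documentclass[12pt,oneside,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\uhp}{\mathfrak{h}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\CM}{\mathrm{CM}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
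\DeclareMathOperator{\art}{art}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\plec}{\Gamma^{\mathrm{pl}}}
\newcommand{\plecR}{\Gamma^{\mathrm{pl},R}}
\newcommand{\pleccm}{\Gamma^{\mathrm{pl},R}_{\CM}}
\newcommand{\plecpi}{\Gamma^{\mathrm{pl},R}_{\pi_0}}

\begin{document}

\title[Plectic equivariance on Hilbert modular varieties]{A short proof of plectic equivariance for CM points on Hilbert modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Leonhardt's theorems on the plectic Galois action on CM points and connected components of variants of the Hilbert modular variety.
The half transfer alone defines the action for $R_{F/\Q}\GL_2$, and each variant is a union of connected components of the Shimura variety of this group.
The argument needs neither a splitting of the Artin map nor a plectic Taniyama element.
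It also shows that Leonhardt's action is independent of the splitting used to define it.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article concerns the plectic symmetries of CM points.
Tate \cite{tate} and Deligne \cite{del82} described the Galois conjugates of a CM abelian variety by means of the half transfer.
Nekov\'a\v{r} \cite{ne} extended the half transfer from $\Gamma_\Q$ to the plectic Galois group of a totally real field $F$, and made a subgroup of it act on the CM points of the PEL Hilbert modular variety.
Leonhardt \cite{leo} constructed such actions for a whole family of Shimura varieties and proved that they are compatible with an action on connected components.
Our purpose is to give a simpler proof of his results.

Let $R$ be a $\Q$-torus with $\G_m\subset R\subset R_{F/\Q}\G_m$, and let $G$ be the subgroup of $G_1=R_{F/\Q}\GL_2$ on which the determinant takes values in $R$.
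We write $\Sh_R$ and $\Sh_1$ for the Shimura varieties of $G$ and $G_1$ at infinite level.
The plectic group $\plec$ consists of the permutations of the set $\Gamma_\Q$ that commute with right multiplication by $\Gamma_F$.
It contains $\Gamma_\Q$, and the transfer extends to a homomorphism $P\colon\plec\to\Gamma_F^{\ab}$.
Let $H_R\subset\Gamma_F^{\ab}$ be the image of $R(\A_f)$ under the Artin map, and put
\[
\plecR:=P^{-1}(H_R).
\]

Two groups occur in \cite{leo}; we recall them in Section \ref{se:pi0}.
The group $\pleccm$ acts on the CM points of $\Sh_R$, and is defined using a splitting $\chi_F$ of the Artin map of $F$.
It embeds into a group $\plecpi$ that acts on $\pi_0(\Sh_R)$.
The following statements contain Theorems 3.18 and 4.12 of \cite{leo}, of which the second is the main result of that paper.

\begin{mainthm}[Theorem \ref{thm:main}, Proposition \ref{prop:compare}]\label{thm:one}
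The Galois action on the CM points of $\Sh_R$ extends canonically to $\plecR$.
For every splitting $\chi_F$, this group contains $\pleccm$, and the restricted action is Leonhardt's.
\end{mainthm}

\begin{mainthm}[Theorem \ref{thm:main}, Proposition \ref{prop:compare}]\label{thm:two}
The group $\plecpi$ is canonically isomorphic to $\plecR$, and the map sending a CM point of $\Sh_R$ to its connected component is equivariant for this group.
In particular it is $\pleccm$-equivariant for every $\chi_F$.
\end{mainthm}

The proof rests on two observations.
First, if $K$ is a CM quadratic extension of $F$, the kernel of the Artin map on $\A_{K,f}^\times$ is $K^\times\overline{F^\times}$, and both factors have already been divided out in $\Sh_1$.
So $\Gamma_K^{\ab}$ itself moves the CM points, and there is no need to single out an idele above the half transfer.
Secondly, $\Sh_R$ is the preimage of $H_R$ under the component map $\delta\colon\Sh_1\to\Gamma_F^{\ab}$.
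Hence the single formula
\[
\delta(\alpha p)=P(\alpha)\,\delta(p)
\]
for CM points $p$ of $\Sh_1$ gives both the action and its equivariance, for all $R$ at once.

This removes most of the constructions in \cite{leo}: the splitting and its normalisation, the plectic Taniyama element and its comparison with Tate's, the moduli problem and its model over $\Q$ for each $R$, and the calculations with polarisations.
We use class field theory, the theorems of Dirichlet and Chevalley on units, and standard facts about Shimura varieties, all stated below.
The Main Theorem of CM serves only to recognise the restriction of our action to $\Gamma_\Q$.
No result of \cite{leo} or \cite{ne} is assumed.

Two points left open in \cite{leo} are settled along the way.
The introduction of that paper suggests that the action depends on $\chi_F$; by Theorem \ref{thm:one}, an element acts in the same way for all splittings for which its action is defined.
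Also, $\plecpi$ is a subgroup of $\plec$ for every $R$; compare \cite[Rem.\ 4.9]{leo}.

For $G_1$, an action of the full plectic group on CM points was stated without proof by Nekov\'a\v{r}--Scholl \cite[Prop.\ 6.8]{nescholl}.
Our treatment of the half transfer is a rephrasing of Blake's formula \cite[Thm 1.1]{blake}.
As in \cite{leo}, equivariance ultimately comes from the fact that the determinant restricts to the norm on $K$.
For work on the cohomological side of the plectic conjecture, see \cite{davsch,lihuerta,jiangpan}.

\subsection*{Structure of the article}

In Section \ref{se:setup} we locate $\Sh_R$ inside $\Sh_1$ and list the CM points of $\Sh_1$.
In Section \ref{se:plec} we let $\plec$ act on these points.
Section \ref{se:pi0} contains the proof of equivariance and the comparison with the definitions of \cite{leo}.

\section{Set-up}\label{se:setup}

\subsection{Notation}\label{sse:not}

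Number fields are subfields of $\overline{\Q}\subset\C$, we put $\Gamma_k=\Gal(\overline{\Q}/k)$, and $c$ is complex conjugation.
The field $F$ is totally real, $\Sigma=\Hom(F,\R)=\Gamma_\Q/\Gamma_F$, and $T=R_{F/\Q}\G_m$.
The letter $K$ always stands for a totally imaginary quadratic extension of $F$, with norm $N=N_{K/F}$.
The subscript $>0$ means totally positive, and a bar over a group denotes its closure in the finite ideles.

We normalise the Artin map $\art_k\colon\A_k^\times\to\Gamma_k^{\ab}$ by geometric Frobenius elements.
By class field theory, its restriction $r_k$ to $\A_{k,f}^\times$ is surjective with kernel $\overline{k^\times_{>0}}$, and
\begin{equation}\label{eq:cft}
r_K(f)|_{F^{\ab}}=r_F(Nf),\qquad r_K(f^c)=c\,r_K(f)\,c\qquad(f\in\A_{K,f}^\times).
\end{equation}
For $\gamma\in\Gamma_\Q$, the component $\art_x\colon\R^\times\to\Gamma_F^{\ab}$ of $\art_F$ at $x=\gamma|_F$ sends positive numbers to $1$ and negative numbers to $\gamma^{-1}c\gamma$.

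We need two facts about $\Q$-tori.
A surjective homomorphism maps arithmetic subgroups onto arithmetic subgroups \cite[Thm 4.1]{pr}.
By Chevalley's theorem \cite{che}, \cite[3.5]{serre}, every arithmetic subgroup of a torus $S$ contains $S(\Q)\cap U'$ for some open subgroup $U'\subset S(\A_f)$.
They yield the second of the following standard properties of closures.

\begin{lem}\label{lem:closure}
\begin{enumerate}
\item\label{it:units} We have $\ker r_K=K^\times\overline{F^\times}$, and every element of $\ker r_F$ is of the form $q\zeta^2$ with $q\in F^\times_{>0}$ and $\zeta\in\overline{F^\times}$.
\item\label{it:fibre} Let $\nu\colon T\to S$ be a surjection of $\Q$-tori, and let $y\in\overline{F^\times}$ satisfy $\nu(y)\in S(\Q)$.
Then $y$ is a limit of elements $q_n\in F^\times$ with $\nu(q_n)=\nu(y)$.
If $y\in\overline{F^\times_{>0}}$, the $q_n$ can be taken totally positive.
\end{enumerate}
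\end{lem}

\begin{proof}
\eqref{it:units} Since $\widehat{\cO}_k^\times$ is open, $\overline{k^\times_{>0}}=k^\times_{>0}\overline{E}$ for every subgroup $E$ of finite index in $\cO^\times_{k,>0}$.
By Dirichlet's theorem we may take $E=\cO_F^\times$ for $k=K$, and $E=(\cO_F^\times)^2$ for $k=F$.
In the second case $\overline{E}$ is the group of squares in the compact group $\overline{\cO_F^\times}$.

\eqref{it:fibre} Let $U\subset\A_{F,f}^\times$ be a compact open subgroup.
The group $\nu(F^\times_{>0}\cap U)$ is arithmetic, so it contains $S(\Q)\cap U'$ for some open subgroup $U'$.
Choose $q\in F^\times$ with $q/y\in U\cap\nu^{-1}(U')$, totally positive if $y\in\overline{F^\times_{>0}}$.
Then $\nu(q/y)$ lies in $S(\Q)\cap U'$, so it equals $\nu(v)$ for some $v\in F^\times_{>0}\cap U$.
The element $q/v$ lies in $yU$, has the same signs as $q$, and satisfies $\nu(q/v)=\nu(y)$.
\end{proof}

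\subsection{The variants as unions of components}

Let $X_1=(\C\setminus\R)^\Sigma$.
A point $z\in X_1$ corresponds to the complex structure $h_z$ on $F^2\otimes_\Q\R$ whose $i$-eigenspace at $x\in\Sigma$ is spanned by the column $(z_x,1)^{\mathsf t}$.
Let $X$ be the $G(\R)$-orbit of $(i,\dots,i)$; it contains $\uhp^\Sigma$, where $\uhp$ is the upper half plane.
The centre of $G$ is $Z=\{\zeta\in T\mid\zeta^2\in R\}$.
On complex points we have \cite[Prop.\ 2.1.10]{del79}
\[
\Sh_R:=\Sh(G,X)=G(\Q)\backslash\bigl[X\times G(\A_f)/\overline{Z(\Q)}\bigr],
\]
and $\Sh_1$ is the case $R=T$.
These varieties have canonical models over $\Q$, and the natural map $\Sh_R\to\Sh_1$ is defined over $\Q$ \cite[Cor.\ 5.4]{del71}.

By real approximation, every point of $\Sh_R$ has the form $[z,g]$ with $z\in\uhp^\Sigma$.
The derived group $R_{F/\Q}\SL_2$ of $G$ is simply connected, so \cite[Thm 5.17]{misv} gives, in the limit over all levels,
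\begin{equation}\label{eq:pi0}
\pi_0(\Sh_R)=R(\A_f)/\overline{R(\Q)_{>0}},\qquad \pi_0[z,g]=\det g\quad(z\in\uhp^\Sigma).
\end{equation}
This group is also $\pi_0(R(\A)/R(\Q))$, by real approximation and because $R(\R)_{>0}$ is the identity component of $R(\R)$, the torus $R$ being split over $\R$.

Regarding $\im z\in(\R^\times)^\Sigma$ as the infinite part of an idele, we define
\[
\delta\colon\Sh_1\longrightarrow\Gamma_F^{\ab},\qquad \delta[z,g]=\art_F(\im z,\det g).
\]
This is well defined: $b\in\GL_2(F)$ multiplies $\im z$ by $\det b$ up to positive factors, and $\zeta^2\in\ker r_F$ for $\zeta\in\overline{F^\times}$.
Recall that $H_R=r_F(R(\A_f))$.

\begin{prop}\label{prop:union}
The Artin map identifies $\pi_0(\Sh_R)$ with $H_R$, and the natural map identifies $\Sh_R$ with $\delta^{-1}(H_R)\subset\Sh_1$.
Under these identifications, $\pi_0$ is the restriction of $\delta$.
\end{prop}

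The injectivity of $\Sh_R\to\Sh_1$ is a case of Deligne's \cite[Prop.\ 1.15]{del71}; we include the short argument.

\begin{proof}
Let $\nu\colon T\to T/R$ be the projection.
Lemma \ref{lem:closure}\eqref{it:fibre} shows that $R(\A_f)\cap\ker r_F=\overline{R(\Q)_{>0}}$, which is the first claim.
The last claim, and the fact that $\Sh_R$ maps into $\delta^{-1}(H_R)$, follow from \eqref{eq:pi0}.

Suppose that $\delta[z,g]\in H_R$, where $z\in\uhp^\Sigma$.
By Lemma \ref{lem:closure}\eqref{it:units}, $\det g=uq\zeta^2$ with $u\in R(\A_f)$, $q\in F^\times_{>0}$ and $\zeta\in\overline{F^\times}$.
With $b=\diag(q^{-1},1)$ we have $[z,g]=[bz,bg\zeta^{-1}]$, and this representative lies in $\uhp^\Sigma\times G(\A_f)$.

Finally, suppose that two elements of $X\times G(\A_f)$ are related by $(z',g')=(bz,bg\zeta)$ with $b\in\GL_2(F)$ and $\zeta\in\overline{F^\times}$.
Then $\nu(\zeta^2)=\nu(\det b)^{-1}$ is rational.
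Applying Lemma \ref{lem:closure}\eqref{it:fibre} to the surjection $y\mapsto\nu(y^2)$, whose kernel is $Z$, we get $\zeta=\lim q_n$ with $\nu(q_n^2\det b)=1$.
Thus $bq_1\in G(\Q)$ and $\zeta/q_1=\lim q_n/q_1\in\overline{Z(\Q)}$, so $[z',g']=[z,g]$ in $\Sh_R$.
\end{proof}

\subsection{CM points}\label{sse:cm}

A point $[z,g]$ is a \emph{CM point} if $h_z$ factors through a $\Q$-torus, that is, if its Mumford--Tate group is a torus.
This does not depend on the ambient group, so the CM points of $\Sh_R$ are the CM points of $\Sh_1$ that lie in $\Sh_R$.

For each $K$ fix $\tau\in K^\times$ with $\tau^c=-\tau$, and embed the $F$-algebra $K$ into $M_2(F)$ by
\[
\tau\longmapsto\begin{pmatrix}0&\tau^2\\1&0\end{pmatrix}.
\]
The matrix of $k\in K$ multiplies $(\tau,1)^{\mathsf t}$ by $k$, so $K^\times$ is the stabiliser of $\tau$ for the M\"obius action of $\GL_2(F)$.
With $\iota=\diag(-1,1)$ we have
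\begin{equation}\label{eq:matrices}
\det k=Nk,\qquad \iota k=k^c\iota,\qquad \iota\cdot\tau=-\tau.
\end{equation}
A CM type $\Phi$ of $K$ consists of one embedding $\varphi_x\colon K\to\C$ above each $x\in\Sigma$.
The opposite type is $\Phi c$.
We put $z_\Phi=(\varphi_x(\tau))_{x\in\Sigma}$ and abbreviate $[z_\Phi,g]\in\Sh_1$ to $[\Phi,g]$.

\begin{lem}\label{lem:cm}
The CM points of $\Sh_1$ are the points $[\Phi,g]$, for varying $K$.
We have $[\Phi',g']=[\Phi,g]$ if and only if the two fields agree and $(\Phi',g')$ equals $(\Phi,kg)$ or $(\Phi c,\iota kg)$ for some $k\in\ker r_K$.
\end{lem}

\begin{proof}
A maximal $\Q$-torus of $G_1$ is the unit group of a quadratic \'etale $F$-algebra $L\subset M_2(F)$, and $h_z$ factors through it exactly when $L^\times$ fixes $z$.
As no $z_x$ is real, $L$ is then a totally imaginary field.
By Skolem--Noether it is $\GL_2(F)$-conjugate to one of the fields $K\subset M_2(F)$, and the fixed points of $K^\times$ are the $z_\Phi$.

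Now let $bz_\Phi=z_{\Phi'}$ with $b\in\GL_2(F)$.
The coordinate at the inclusion $F\subset\R$ gives $b\cdot\tau=\pm\tau'$, so $K=K'$ and $\tau=\tau'$.
Hence either $b\in K^\times$ and $\Phi'=\Phi$, or $b\in\iota K^\times$ and $\Phi'=\Phi c$; conversely all such $b$ carry $z_\Phi$ to $z_{\Phi'}$.
The claim follows since $K^\times\overline{F^\times}=\ker r_K$.
\end{proof}

We recall how $\Gamma_\Q$ acts.
Consider a triple $(A,i,\eta)$ consisting of an abelian variety of dimension $[F:\Q]$ over $\overline{\Q}$, a homomorphism $i\colon F\to\End(A)\otimes\Q$, and an $\A_{F,f}$-linear isomorphism $\eta$ from $\A_{F,f}^2$ to the rational Tate module $\widehat{V}(A)$.
It defines a point
\begin{equation}\label{eq:triple}
[a\,h_A\,a^{-1},\,a\circ\eta]\in\Sh_1,
\end{equation}
where $h_A$ is the Hodge structure of $A$ and $a\colon H_1(A,\Q)\to F^2$ is any $F$-linear isomorphism.
Conjugating the triple conjugates the point.
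For triples coming from the PEL variety $\Sh_{\G_m}$, this is the usual construction of the canonical model \cite[\S 14]{misv}.
All other triples are translates of these under $G_1(\A_f)$, whose action on $\Sh_1$ is defined over $\Q$.

The point $[\Phi,g]$ comes from an abelian variety with $H_1(A,\Q)=F^2$ and $\eta=g$.
It has CM type $(K,\Phi)$, because $K$ acts on $(\varphi_x(\tau),1)^{\mathsf t}$ through $\varphi_x$.
For $\gamma\in\Gamma_\Q$, the conjugate ${}^\gamma\!A$ has type $(K,\gamma\Phi)$.
The Main Theorem of CM (\cite{tate,del82}; see \cite[Thm 4.1]{mifund}) implies that, under a $K$-linear identification of $H_1({}^\gamma\!A,\Q)$ with $H_1(A,\Q)$, the map $\gamma\colon\widehat{V}(A)\to\widehat{V}({}^\gamma\!A)$ is multiplication by an idele lifting Tate's half transfer $F_\Phi(\gamma)$, which is recalled in \eqref{eq:classical}.
Therefore
\begin{equation}\label{eq:maincm}
\gamma[\Phi,g]=[\gamma\Phi,fg]\quad\text{for some }f\in\A_{K,f}^\times\text{ with }r_K(f)=F_\Phi(\gamma).
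\end{equation}

\section{Plectic action on CM points}\label{se:plec}

\subsection{Transfer and half transfer}

The \emph{plectic Galois group} $\plec$ is the group of bijections $\alpha\colon\Gamma_\Q\to\Gamma_\Q$ with $\alpha(\gamma h)=\alpha(\gamma)h$ for all $h\in\Gamma_F$.
It contains $\Gamma_\Q$ as the left translations.

A \emph{transversal} is a set $W\subset\Gamma_\Q$ of representatives for $\Gamma_\Q/\Gamma_F$.
Its image in $\Gamma_\Q/\Gamma_K=\Hom(K,\C)$ is a CM type, and every CM type arises in this way.
The group $\plec$ permutes both the transversals and $\Gamma_\Q/\Gamma_K$, so it acts on CM types: if $W$ has type $\Phi$, then $\alpha W$ has type $\alpha\Phi$.
For a function $e$ from $\Gamma_\Q$ to an abelian group, we write $e(W)=\prod_{w\in W}e(w)$.

Call $d\colon\Gamma_\Q\to\Gamma_F^{\ab}$ an \emph{$F$-coordinate} if
\[
d(\gamma h)=d(\gamma)h\qquad(h\in\Gamma_F),
\]
and call $e\colon\Gamma_\Q\to\Gamma_K^{\ab}$ a \emph{$K$-coordinate} if
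\[
e(\gamma h)=e(\gamma)h\qquad(h\in\Gamma_K),\qquad e(c\gamma)=e(\gamma).
\]
Since $K$ is a CM field, $\gamma\Gamma_F=\gamma\Gamma_K\sqcup c\gamma\Gamma_K$.
So a coordinate of either kind can be prescribed freely on a transversal, and the quotient of two coordinates of the same kind is constant on each coset $\gamma\Gamma_F$.

\begin{defn}
For $\alpha\in\plec$, coordinates $d$ and $e$, and a transversal $W$ of type $\Phi$, put
\[
P(\alpha)=\frac{d(\alpha W)}{d(W)}\in\Gamma_F^{\ab},\qquad
F_\Phi(\alpha)=\frac{e(\alpha W)}{e(W)}\in\Gamma_K^{\ab}.
\]
\end{defn}

The choice of coordinates does not matter, because a function on $\Gamma_\Q/\Gamma_F$ has the same product over $W$ as over $\alpha W$.
Moreover $d(\alpha(w))/d(w)$ depends only on $w\Gamma_F$, and $e(\alpha(w))/e(w)$ only on $w\Gamma_K$.
So $P(\alpha)$ is independent of $W$, and $F_\Phi(\alpha)$ depends only on the type of $W$.

Take representatives $s_x$ for $\Gamma_\Q/\Gamma_F$ and $w_\rho$ for $\Gamma_\Q/\Gamma_K$ with $w_{c\rho}=cw_\rho$.
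The coordinates with $d(s_x)=1$ and $e(w_\rho)=1$ give
\begin{equation}\label{eq:classical}
P(\alpha)=\prod_{x\in\Sigma}s_{\alpha x}^{-1}\alpha(s_x),\qquad
F_\Phi(\alpha)=\prod_{\varphi\in\Phi}w_{\alpha\varphi}^{-1}\alpha(w_\varphi).
\end{equation}
These are the definitions used in \cite{leo}; on $\Gamma_\Q$ they are the transfer and Tate's half transfer.
Parts \eqref{it:cocycle} and \eqref{it:restrict} of the next lemma are due to Nekov\'a\v{r} \cite[(2.1.4)]{ne}.
We put $\varepsilon(\Phi)=\art_F(\im z_\Phi,1)$.

\begin{lem}\label{lem:half}
For $\alpha,\beta\in\plec$ we have
\begin{enumerate}
\item\label{it:cocycle} $P(\alpha\beta)=P(\alpha)P(\beta)$ and $F_\Phi(\alpha\beta)=F_{\beta\Phi}(\alpha)F_\Phi(\beta)$;
\item\label{it:conj} $\alpha(\Phi c)=(\alpha\Phi)c$ and $F_{\Phi c}(\alpha)=c\,F_\Phi(\alpha)\,c$;
\item\label{it:restrict} $\varepsilon(\alpha\Phi)\,F_\Phi(\alpha)|_{F^{\ab}}=P(\alpha)\,\varepsilon(\Phi)$.
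\end{enumerate}
\end{lem}

\begin{proof}
\eqref{it:cocycle} The quotients for $W$, $\beta W$ and $\alpha\beta W$ telescope.

\eqref{it:conj} As $c\in\Gamma_F$, we have $\alpha(Wc)=(\alpha W)c$.
Now compute $F_{\Phi c}(\alpha)$ with the transversal $Wc$ and the $K$-coordinate $\gamma\mapsto c\,e(\gamma c)\,c$.

\eqref{it:restrict} Given a $K$-coordinate $e$, set
\[
d(\gamma)=\art_x(\im\gamma(\tau))\cdot e(\gamma)|_{F^{\ab}},\qquad x=\gamma|_F.
\]
The identity $d(\gamma h)=d(\gamma)h$ is clear for $h\in\Gamma_K$.
It also holds for $h=\gamma^{-1}c\gamma$, since replacing $\gamma$ by $c\gamma$ leaves $e(\gamma)$ unchanged and reverses the sign of $\im\gamma(\tau)$.
This $h$ represents the nontrivial coset of $\Gamma_K$ in $\Gamma_F$, so $d$ is an $F$-coordinate.
It satisfies $d(W)=\varepsilon(\Phi)\,e(W)|_{F^{\ab}}$, and likewise for $\alpha W$.
Divide the two equations.
\end{proof}

\subsection{The action on the Hilbert modular variety}

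\begin{thm}\label{thm:action}
The rule
\begin{equation}\label{eq:action}
\alpha[\Phi,g]=[\alpha\Phi,fg],\qquad\text{for any }f\in\A_{K,f}^\times\text{ with }r_K(f)=F_\Phi(\alpha),
\end{equation}
defines an action of $\plec$ on the CM points of $\Sh_1$ that extends the Galois action.
\end{thm}

\begin{proof}
By Lemma \ref{lem:cm}, multiplying $f$ or $g$ on the left by an element of $\ker r_K$ does not change $[\alpha\Phi,fg]$.
The only other change of representative to consider is from $(\Phi,g)$ to $(\Phi c,\iota g)$.
By Lemma \ref{lem:half}\eqref{it:conj} and \eqref{eq:cft}, the idele $f^c$ lifts $F_{\Phi c}(\alpha)$, and by \eqref{eq:matrices}
\[
[(\alpha\Phi)c,f^c\iota g]=[(\alpha\Phi)c,\iota fg]=[\alpha\Phi,fg].
\]
So \eqref{eq:action} is well defined.
It is an action by Lemma \ref{lem:half}\eqref{it:cocycle}, and it extends the Galois action by \eqref{eq:maincm}.
\end{proof}

The action is independent of $\tau$, since replacing $\tau$ by $q\tau$ with $q\in F^\times$ transports the whole construction by the rational matrix $\diag(q,1)$.

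\section{Compatibility with connected components}\label{se:pi0}

\subsection{Equivariance}

\begin{defn}[{\cite[Def.\ 4.8]{leo}}]
The group $\plecpi$ consists of the pairs $(\alpha,u)$ with $\alpha\in\plec$, $u\in R(\A_f)/\overline{R(\Q)_{>0}}$ and $P(\alpha)=r_F(u)$.
Such a pair acts on $\pi_0(\Sh_R)$ as multiplication by $u$.
\end{defn}

\begin{thm}\label{thm:main}
\begin{enumerate}
\item\label{it:acts} The group $\plecR=P^{-1}(H_R)$ is the stabiliser in $\plec$ of the set of CM points of $\Sh_R$.
It contains $\Gamma_\Q$, and its action on this set extends the Galois action.
\item\label{it:equiv} The projection $\plecpi\to\plec$ is an isomorphism onto $\plecR$, and the map $\pi_0$ from the CM points of $\Sh_R$ to $\pi_0(\Sh_R)$ is equivariant for this group.
\end{enumerate}
\end{thm}

\begin{proof}
Let $p=[\Phi,g]$ be a CM point of $\Sh_1$, let $\alpha\in\plec$, and take $f$ as in \eqref{eq:action}.
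Using $\det f=Nf$, then \eqref{eq:cft} and Lemma \ref{lem:half}\eqref{it:restrict}, we find
\begin{equation}\label{eq:key}
\begin{split}
\delta(\alpha p)&=\varepsilon(\alpha\Phi)\,r_F(Nf)\,r_F(\det g)\\
&=P(\alpha)\,\varepsilon(\Phi)\,r_F(\det g)=P(\alpha)\,\delta(p).
\end{split}
\end{equation}
By Proposition \ref{prop:union}, $\Sh_R=\delta^{-1}(H_R)$.
So for $p\in\Sh_R$ we have $\alpha p\in\Sh_R$ if and only if $P(\alpha)\in H_R$.
Such points $p$ exist, for example $[\Phi,1]$ with $z_\Phi\in\uhp^\Sigma$, so the stabiliser is $\plecR$.
The rest of \eqref{it:acts} follows from Theorem \ref{thm:action}, because the inclusion $\Sh_R\subset\Sh_1$ is defined over $\Q$.

By the same proposition, $r_F$ identifies $\pi_0(\Sh_R)$ with $H_R$ and $\pi_0$ with $\delta$.
Hence $\plecpi$ projects isomorphically onto $P^{-1}(H_R)$, and $(\alpha,u)$ acts on $H_R$ as multiplication by $P(\alpha)$.
Thus \eqref{it:equiv} is \eqref{eq:key}.
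\end{proof}

Every component contains a CM point $[\Phi,\diag(u,1)]$, so it also follows that the action on $\pi_0(\Sh_R)$ extends the Galois action.

\subsection{Comparison with the action defined by a splitting}

It remains to see that Theorem \ref{thm:main} is about the same action as \cite{leo}, whose definitions we now recall.
Fix a homomorphism $\chi_F\colon\Gamma_F^{\ab}\to\A_{F,f}^\times/F^\times_{>0}$ with $r_F\circ\chi_F=\mathrm{id}$.
The group $\pleccm$ consists of the $\alpha\in\plec$ such that
\[
\chi_F(P(\alpha))=uF^\times_{>0}\quad\text{for some }u\in R(\A_f),
\]
and it is mapped to $\plecpi$ by $\alpha\mapsto(\alpha,u)$.
In \cite{leo} the splitting is chosen so that $\chi_F\circ P$ is the cyclotomic character on $\Gamma_\Q$, which puts $\Gamma_\Q$ inside $\pleccm$.
What follows holds with or without this condition.

A CM point of $\Sh_R$ is presented there by a triple $(A,i,\eta)$ with $A=\C^\Phi/\Phi(\mathfrak{a})$ for a lattice $\mathfrak{a}\subset K$, together with the $R(\Q)$-class of a polarisation $E_t(v,w)=\Tr_{K/\Q}(tvw^c)$.
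The pullback $\eta^*E_t$ must be an $R(\A_f)$-multiple of the form $\Tr_{F/\Q}\circ\det$ on $F^2$.
The associated point of $\Sh_R$ is given by \eqref{eq:triple}, for an $a$ that matches the $R(\Q)$-classes of the two forms.
Its image in $\Sh_1$ therefore depends only on the triple.
Omitting $i$, the action of $\alpha\in\pleccm$ is defined by
\begin{equation}\label{eq:leo}
\bigl(\C^\Phi/\Phi(\mathfrak{a}),\,E_t,\,\eta\bigr)\longmapsto
\bigl(\C^{\alpha\Phi}/\alpha\Phi(f\mathfrak{a}),\,E_{\chi t},\,f\circ\eta\bigr).
\end{equation}
Here $\chi=u/Nf$, and $f\in\A_{K,f}^\times$ represents the plectic Taniyama element, meaning that
\begin{equation}\label{eq:taniyama}
r_K(f)=F_\Phi(\alpha),\qquad (Nf)F^\times_{>0}=\chi_F\bigl(F_\Phi(\alpha)|_{F^{\ab}}\bigr).
\end{equation}

\begin{prop}\label{prop:compare}
For every $\chi_F$ we have $\pleccm\subset\plecR$, and \eqref{eq:leo} is the restriction of the action \eqref{eq:action}.
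Hence \eqref{eq:leo} is a group action on the CM points of $\Sh_R$, and $\pi_0$ is $\pleccm$-equivariant on these points.
\end{prop}

\begin{proof}
If $\alpha\in\pleccm$, then $P(\alpha)=r_F(u)\in H_R$.
So $\alpha\in\plecR$, and $(\alpha,u)$ is the corresponding element of $\plecpi$.
Both abelian varieties in \eqref{eq:leo} have rational homology $K$.
Using one $K$-linear isomorphism $a\colon K\to F^2$ for both, we see that their images in $\Sh_1$ are $[\Phi,a\eta]$ and $[\alpha\Phi,fa\eta]$.
Since $r_K(f)=F_\Phi(\alpha)$, the second is $\alpha[\Phi,a\eta]$.
As $\Sh_R\to\Sh_1$ is injective, the two rules agree, and Theorem \ref{thm:main} applies.
\end{proof}

This completes the proof of Theorems \ref{thm:one} and \ref{thm:two}.

\begin{remark}
Our construction does not use \eqref{eq:leo}, but for completeness we check that its right hand side makes sense.
By Lemma \ref{lem:closure}\eqref{it:units}, any lift of $F_\Phi(\alpha)$ satisfies \eqref{eq:taniyama} after multiplication by a suitable element of $\overline{F^\times}$.
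Let $m\in F^\times$ be negative exactly at the places where $\Phi$ and $\alpha\Phi$ differ.
Lemma \ref{lem:half}\eqref{it:restrict} gives $\chi F^\times_{>0}=\chi_F(r_F(m))$, a class of order at most $2$.
So $y=\chi/m$ lies in $\overline{F^\times_{>0}}$ and $y^2\in F^\times$.
By Lemma \ref{lem:closure}\eqref{it:fibre} for the squaring map, $y$ is a limit of totally positive square roots of $y^2$ in $F$, of which there is at most one.
Hence $\chi\in mF^\times_{>0}$, and $E_{\chi t}$ is a polarisation for the type $\alpha\Phi$.
Finally $(f\eta)^*E_{\chi t}=u\cdot\eta^*E_t$ with $u\in R(\A_f)$.
\end{remark}

\end{document}
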